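\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\mm}{\mathbf m}
\newcommand{\lv}{\mathbf l}
\newcommand{\VG}{\bar V}
\newcommand{\EG}{\bar E}
\newcommand{\GG}{\bar\Gamma}
\newcommand{\tr}{^{\mathsf t}}
\newcommand{\lara}{\langle\cdot,\cdot\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{A short proof of the Tamagawa number formula for Jacobians}
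\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of T.~Dokchitser's product formula for the Tamagawa number of a
Jacobian, over an arbitrary perfect residue field. When the component group is written with
$\Q/\Z$-coefficients, each of its rational points determines a Galois character. The points
with trivial character are counted by the minors of one Laplacian, and whether a given
character occurs is decided by the self-intersection of one vertical divisor. Beyond
Raynaud's description of the component group, the proof needs only linear algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a discretely valued field $K$ whose residue field $k$ is perfect, and put
$G=\Gal(\bar k/k)$. Let $J$ be the Jacobian of a smooth projective geometrically connected
curve $C/K$, and $\phi_J$ the group of components of the special fibre of its N\'eron model.
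The \emph{Tamagawa number} of $J$ is the order of $\phi_J(k)=\phi_J(\bar k)^G$.
Dokchitser \cite{Dok} expressed it in terms of the following data:

\begin{center}
\begin{tabular}{lcl}
$\cC$ &=& a regular model of $C$, proper and flat over the valuation ring,\\
$V$ &=& the irreducible components of $\cC_{\bar k}$, with intersection numbers $u\cdot u'$,\\
$\Gamma$ &=& $(V,E)$, the loopless graph in which $u\ne u'$ are joined by $u\cdot u'$ edges,\\
$\mm$ &=& $(m_u)_{u\in V}$, the multiplicities in $\cC_{\bar k}$ divided by their gcd.
\end{tabular}
\end{center}

\noindent
As in \cite{Dok}, the model is subject to two conditions:
\begin{itemize}
\item[(a)] distinct components have reduced intersection, so that $G$ acts on $\Gamma$;
\item[(b)] the two ends of an edge are never interchanged by an element of $G$.
\end{itemize}
We reserve the letters $u,u'$ for components and $v,w$ for their $G$-orbits, and write

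\begin{center}
\begin{tabular}{lcl}
$\GG$ &=& $(\VG,\EG)=(V/G,E/G)$, the quotient graph, which may have loops,\\
$r_v,\ r_e$ &=& the number of elements in $v\in\VG$, respectively $e\in\EG$,\\
$v_0,\ m_v$ &=& a chosen component in the orbit $v$, and its multiplicity $m_{v_0}$,\\
$\deg v$ &=& the valency of $v$ in $\GG$, to which a loop contributes $2$,\\
$m',\ l_v$ &=& $\gcd_{v\in\VG}(r_vm_v)$, and the integer $r_vm_v/m'$.
\end{tabular}
\end{center}

\begin{definition}[Length pairing]
For $e\in\EG$ with ends $v,w$ put $c_e=r_em_vm_w$. Let $\lara$ be the pairing on $\Z^{\EG}$
for which the edges are orthogonal and $\langle e,e\rangle=1/c_e$. After orienting the
edges, we view $H_1(\GG,\Z)$ as a sublattice of $\Z^{\EG}$.
\end{definition}

\begin{definition}[Cohomological term]\label{defpsi}
Let $G^\vee$ be the group of continuous homomorphisms $G\to\Q/\Z$. For $\chi\in G^\vee$ and
$v\in\VG$, let $n_v$ be the order of $\chi$ on $\Stab_G(v_0)$, and put $[\chi]_v=m_v/n_v$.
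Call $\chi$ \emph{admissible} if every $[\chi]_v$ is an integer. Call $v$ \emph{extremal} if
$m_v$ is even while $l_v$ and $v_0\cdot v_0$ are odd. Set
$$
  \Psi_J=\Bigl\{\chi\in G^\vee\text{ admissible}\Bigm|
  \sum_{v\text{ extremal}}[\chi]_v\text{ is even}\Bigr\}.
$$
\end{definition}

The purpose of this note is to give a simpler proof of the main theorem of \cite{Dok}.

\begin{mainthm}[Dokchitser]\label{main}
For every regular model $\cC$ satisfying \textup{(a)} and \textup{(b)},
$$
  |\phi_J(k)|=
  \underbrace{\prod_{v\in\VG}m_v^{\deg v-2}}_{\text{unipotent}}\cdot
  \underbrace{\vphantom{\prod_{v\in\VG}}\det\bigl(\lara|_{H_1(\GG,\Z)}\bigr)}_{\text{toric}}\cdot
  \underbrace{\vphantom{\prod_{v\in\VG}}
     \frac{\prod_{e\in\EG}r_e}{\prod_{v\in\VG}r_v}}_{\text{arithmetic}}\cdot
  \underbrace{\vphantom{\prod_{v\in\VG}}m'\cdot|\Psi_J|}_{\text{cohomological}}.
$$
Consequently the product is an integer, and it is the same for all such models.
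\end{mainthm}

\begin{example}[Stars]\label{star}
Suppose $\Gamma$ is a star whose centre has multiplicity $n\ge2$ and whose $n$ leaves have
multiplicity $1$. The self-intersections are then $-1$ and $-n$. Let $G$ act through a group
$F$ that permutes the leaves simply transitively. The graph $\GG$ is a single edge, and the
four factors are $1/n$, $1$, $1$ and $n|\Psi_J|$. The admissible characters are those of $F$,
and the centre is extremal when $n$ is even. So the Tamagawa number is $|F^\vee|$ for odd $n$,
and for even $n$ it counts the characters of $F$ whose order divides $n/2$.
\end{example}

\section{History and overview}

\subsection{Geometric case}

Consider the maps
$$
  \Z^V\xrightarrow{\ \alpha\ }\Z^V\xrightarrow{\ \beta\ }\Z,\qquad
  \alpha(x)=(u\cdot x)_{u\in V},\qquad \beta(y)=\sum_{u\in V}m_uy_u.
$$
The formula will be deduced from two standard geometric facts.
\begin{itemize}
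\item[(F1)] The graph $\Gamma$ is connected, and the intersection pairing on $\Q^V$ is symmetric
and $G$-invariant, with kernel $\Q\mm$ \cite[\S9.5]{BLR}.
\item[(F2)] (Raynaud) The $G$-modules $\phi_J(\bar k)$ and $\ker\beta/\im\alpha$ are isomorphic.
See \cite[Thm.~9.6.1]{BLR}, and \cite[Thm.~1.1]{BL} for the Galois action.
\end{itemize}
For $k=\bar k$, Theorem \ref{main} is thus a statement about the intersection matrix. It is
due to Lorenzini \cite{Lo} when $\Gamma$ is a tree, and is a form of Kirchhoff's theorem when
all $m_u=1$. For general $\Gamma$ and $\mm$, Dokchitser \cite[\S3]{Dok} derives it from a
weighted flow-cut decomposition. We need no separate treatment of this case.

Instead we rewrite (F2) with coefficients in $\Q/\Z$, in the spirit of the harmonic functions
with values in an abelian group of Bacher, de la Harpe and Nagnibeda \cite{BHN}. This gives a
homomorphism (\S\ref{schar})
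$$
  \delta\colon\phi_J(k)\longrightarrow G^\vee .
$$
As $|\phi_J(k)|=|\ker\delta|\cdot|\im\delta|$, Theorem \ref{main} follows at once from
Theorems \ref{kernel} and \ref{image} below.

\subsection{Arithmetic case}

The kernel of $\delta$ is the subgroup $\ker(\beta^G)/\im(\alpha^G)$ introduced by Bosch and
Liu \cite[Cor.~1.10]{BL}.

\begin{mainthm}[Kernel of $\delta$]\label{kernel}
We have
$$
  |\ker\delta|=\prod_{v\in\VG}m_v^{\deg v-2}\cdot\det\bigl(\lara|_{H_1(\GG,\Z)}\bigr)\cdot
  \frac{\prod_{e\in\EG}r_e}{\prod_{v\in\VG}r_v}\cdot m'.
$$
\end{mainthm}

In \cite[\S4]{Dok} this is reduced to the geometric case by means of an auxiliary symmetric
matrix, a four-term exact sequence and transformations of electrical networks. In
\S\ref{sarith} we rescale the matrix of $\alpha^G$ into a Laplacian and read off its minors.
This method is not new. It goes back to Lorenzini's work on arithmetical graphs \cite{Lo}, and
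Srinivasan \cite[Ch.~4]{Sri} used matrix-tree theorems to write the same order as a sum over
spanning trees.

\subsection{Cohomological part}

The quotient $\phi_J(k)/\ker\delta$ appears in \cite{BL} and \cite{Dok} as the kernel of
$H^1(G,\im\alpha)\to H^1(G,\ker\beta)$. Bosch and Liu determined it for procyclic $G$.
Dokchitser \cite[\S5]{Dok} did so in general, using Shapiro's lemma, explicit cocycles, and
character sums over stabilisers for each orbit of edges.

\begin{mainthm}[Image of $\delta$]\label{image}
The image of $\delta$ is $\Psi_J$.
\end{mainthm}

The main simplification is here. However complicated $G$ may be, a single character $\chi$ has
cyclic image. In \S\ref{scoh} we attach to an admissible $\chi$ a divisor $D$, fixed by
$\ker\chi$, whose norm under the cyclic group $G/\ker\chi$ is $\mm$. The obstruction to
$\chi\in\im\delta$ turns out to be a multiple of $D\cdot D$, and expanding this square modulo $2$
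gives the definition of $\Psi_J$. No group cohomology is used.

Two ingredients are borrowed. For procyclic $G$, a divisor whose norm is a multiple of the
fibre, and the pairing of $j$ with $N-j$ in \eqref{fold}, occur in the proof of
\cite[Thm.~1.11]{BL}; our observation is that they can be used for any $G$, one character at a
time. A rational vector like our $\xi$, and the linear expression $\theta$, occur in
\cite[\S5]{Dok}, where they are evaluated differently.

\section{The character of a rational point}\label{schar}

Write $\T=\Q/\Z$. By (F1), Lemma \ref{smith}(2) applies to $\alpha$, with $\lv=\mm$. The
isomorphism in that lemma is induced by $\alpha$, so it commutes with $G$. Together with (F2),
it gives an isomorphism of $G$-modules
$$
  \phi_J(\bar k)\cong\{x\in\T^V\mid\alpha x=0\}\big/\,\T\mm .
$$
The class of $x$ is fixed by $G$ exactly when there is a function $\chi\colon G\to\T$ with
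\begin{equation}\label{twist}
  x-gx=\chi(g)\,\mm\qquad\text{for all }g\in G.
\end{equation}
Since $\mm$ is primitive, $t\mapsto t\mm$ is injective on $\T$, and so $x$ determines $\chi$.
Since $G$ fixes $\mm$, the function $\chi$ depends only on the class of $x$, and the identity
$x-ghx=(x-gx)+g(x-hx)$ shows that it is a homomorphism. It vanishes on the open subgroup that
acts trivially on $V$, so $\chi\in G^\vee$. We define the homomorphism $\delta$ by
$\delta([x])=\chi$.

Identify $G$-invariant vectors indexed by $V$ with vectors indexed by $\VG$, via
$x\mapsto(x_{v_0})_v$. On such vectors, whether over $\Z$, $\Q$ or $\T$, the map $\alpha$ is
given by the integer matrix
$$
  A_{vw}=\sum_{u\in w}v_0\cdot u\qquad(v,w\in\VG).
$$
In particular,
\begin{equation}\label{kerdelta}
  \ker\delta=\{x\in\T^{\VG}\mid Ax=0\}\big/\,\T\mm .
\end{equation}
By (F1), the kernel of $A$ over $\Q$ is spanned by $\mm$. The numbers
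$r_vA_{vw}=\sum_{u\in v,\,u'\in w}u\cdot u'$ are symmetric in $v$ and $w$, so $A\mm=0$ implies
$\lv\tr A=0$ for the primitive vector $\lv=(l_v)$. Hence Lemma \ref{smith} applies to
$(A,\mm,\lv)$ as well.

\section{Arithmetic part}\label{sarith}

\begin{proof}[Proof of Theorem \ref{kernel}]
Consider
$$
  L=-\diag(r_vm_v)\cdot A\cdot\diag(m_v).
$$
Its rows sum to zero, because $A\mm=0$. For $v\ne w$, the number $r_vA_{vw}$ counts the edges of
$\Gamma$ between the two orbits. So $L_{vw}=-\sum c_e$, the sum being over the edges $e\in\EG$
joining $v$ to $w$. In other words, $L$ is the Laplacian of $\GG$ with weights $c_e$. By Lemma
\ref{kirchhoff}, all its minors of size $|\VG|-1$ equal $\pm\tau$, where
$$
  \tau=\prod_{e\in\EG}c_e\cdot\det\bigl(\lara|_{H_1(\GG,\Z)}\bigr)
  =\prod_{e\in\EG}r_e\cdot\prod_{v\in\VG}m_v^{\deg v}\cdot\det\bigl(\lara|_{H_1(\GG,\Z)}\bigr).
$$
Undoing the scaling, the minor of $A$ that omits row $v$ and column $w$ is
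$$
  \pm\,r_vm_v\cdot m_w\cdot\frac{\tau}{\prod_{z\in\VG}r_zm_z^2}.
$$
By \eqref{kerdelta} and Lemma \ref{smith}(3), $|\ker\delta|$ is the gcd of these minors. As
$\gcd_{v,w}(r_vm_v\cdot m_w)=m'$, it equals $m'\tau/\prod_zr_zm_z^2$, which is the stated formula.
\end{proof}

\section{Cohomological part}\label{scoh}

Every $\chi\in\im\delta$ is admissible: for $g\in\Stab_G(v_0)$ the $v_0$-coordinate of
\eqref{twist} reads $0=m_v\chi(g)$, so $n_v\mid m_v$.

Now fix any admissible $\chi$. Let $N$ be its order and $H$ its kernel, and choose $\sigma\in G$
with $\chi(\sigma)=1/N$. Define the $H$-invariant divisor
$$
  D=\sum_{v\in\VG}[\chi]_v\sum_{u\in Hv_0}u\ \in\Z^V .
$$
The cyclic group $G/H$, generated by $\sigma$, permutes the $H$-orbits inside $v$ transitively.
The stabiliser of $Hv_0$ is the image of $\Stab_G(v_0)$, which has order $n_v$. So the sets
$\sigma^jHv_0$ with $0\le j<N$ cover each element of $v$ exactly $n_v$ times, and in particular
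$N|Hv_0|=n_vr_v$. Since $n_v[\chi]_v=m_v$, we obtain
\begin{equation}\label{norm}
  \sum_{j=0}^{N-1}\sigma^jD=\mm,\qquad\qquad \frac N{m'}\,|Hv_0|\,[\chi]_v=l_v .
\end{equation}

\begin{proposition}[Obstruction]\label{obstruction}
We have $\chi\in\im\delta$ if and only if $\frac N{m'}(D\cdot D)\in2\Z$.
\end{proposition}

\begin{proof}
We must decide whether \eqref{twist} has a solution $x\in\T^V$ with $\alpha x=0$. Put
$$
  \xi=\frac1N\sum_{j=1}^{N-1}j\,\sigma^jD\ \in\Q^V .
$$
This vector is $H$-invariant, and $\xi-\sigma\xi=\frac1N\mm-D$ by \eqref{norm}. As $H$ and
$\sigma$ generate $G$, the image $\bar\xi\in\T^V$ of $\xi$ satisfies \eqref{twist}. The solutions
of \eqref{twist} therefore form the coset $\bar\xi+\T^{\VG}$. Applying $\alpha$ to \eqref{twist}
shows that $\alpha\bar\xi$ is $G$-invariant, and $\chi\in\im\delta$ if and only if
$\alpha\bar\xi\in A\T^{\VG}$. By Lemma \ref{smith}(1), this holds if and only if
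$$
  \theta=\sum_{v\in\VG}l_v\,(v_0\cdot\xi)
$$
is an integer.

Because $\xi$ is $H$-invariant, $D\cdot\xi=\sum_v[\chi]_v|Hv_0|(v_0\cdot\xi)$, and \eqref{norm}
gives $\theta=\frac N{m'}(D\cdot\xi)$. The intersection pairing is symmetric and $G$-invariant,
so $D\cdot\sigma^jD=D\cdot\sigma^{N-j}D$. Averaging the terms $j$ and $N-j$, we find
\begin{equation}\label{fold}
  D\cdot\xi=\sum_{j=1}^{N-1}\frac jN\,(D\cdot\sigma^jD)
  =\frac12\sum_{j=1}^{N-1}D\cdot\sigma^jD
  =\frac12\,D\cdot(\mm-D)=-\frac12\,D\cdot D .
\end{equation}
Thus $\theta=-\frac12\cdot\frac N{m'}(D\cdot D)$.
\end{proof}

\begin{lemma}[Parity]\label{parity}
The number $\frac N{m'}(D\cdot D)$ is an integer, and
$$
  \frac N{m'}(D\cdot D)\equiv\sum_{v\in\VG}l_v\,(v_0\cdot v_0)\,[\chi]_v\pmod 2 .
$$
\end{lemma}

\begin{proof}
Write $D=\sum_uD_u\,u$. Denoting the ends of an edge $e\in E$ by $u,u'$, we have
$$
  \frac N{m'}(D\cdot D)=\frac N{m'}\sum_{u\in V}D_u^2\,(u\cdot u)
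  \;+\;2\cdot\frac N{m'}\sum_{e\in E}D_uD_{u'} .
$$
By \eqref{norm}, the first term equals the sum in the statement. In the second term, the edges
of one $H$-orbit $He$ contribute $2\cdot\frac N{m'}|He|D_uD_{u'}$. By (b), the stabiliser of $e$
fixes $u$, so $|Hu|$ divides $|He|$. By \eqref{norm}, $\frac N{m'}|Hu|D_u$ is either $0$ or one
of the $l_v$. So each contribution is an even integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{image}]
For the trivial character $D=\mm$ and $D\cdot D=0$, so Lemma \ref{parity} shows that
$\sum_vl_v(v_0\cdot v_0)m_v$ is even. Subtracting this sum, we see from Proposition
\ref{obstruction} and Lemma \ref{parity} that an admissible $\chi$ lies in $\im\delta$ if and only if
$$
  \sum_{v\in\VG}l_v\,(v_0\cdot v_0)\,\bigl([\chi]_v-m_v\bigr)\equiv0\pmod2 .
$$
If $m_v$ is odd, so is its divisor $[\chi]_v$, and the term of $v$ is even. The term is also even
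if $l_v$ or $v_0\cdot v_0$ is even. The remaining $v$ are the extremal ones, and their terms are
congruent to $[\chi]_v$. So the condition is the one that defines $\Psi_J$.
\end{proof}

With Theorem \ref{kernel}, this proves Theorem \ref{main}.

\begin{remark}
Proposition \ref{obstruction} uses neither (a) nor (b), so it describes $\im\delta$ on every
regular model. Under (a) and (b), it combines with Lemma \ref{parity} to show that $\Psi_J$ is
unchanged if the condition `$m_v$ is even' is dropped from Definition \ref{defpsi}.
\end{remark}

\begin{remark}[Trivial factors]
The cases noted in \cite{Dok} in which a factor equals $1$ can be checked directly. The unipotent
factor is $1$ for a semistable model, and the arithmetic factor is $1$ if $k=\bar k$. A point of
$C(K)$ reduces to a $G$-fixed component of multiplicity $1$, which forces $m'=1$ and $\Psi_J=0$.
If $\cC$ has normal crossings and $J$ has toric rank $0$, then $\Gamma$ is a tree
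\cite[\S9.2]{BLR}, hence so is $\GG$, and the toric factor is $1$. Some condition on the model is
needed in this last case, as $\Gamma$ is a triangle for Kodaira type~IV.
\end{remark}

\appendix

\section{Linear algebra}

Both lemmas are classical. The second is the cycle-lattice form of Kirchhoff's theorem; see
\cite{BHN} and, for weighted graphs, \cite{ABKS}. Empty determinants equal $1$.

\begin{lemma}\label{smith}
Let $A$ be an $n\times n$ integer matrix of rank $n-1$, and let $\mm,\lv\in\Z^n$ be primitive
vectors with $A\mm=0$ and $\lv\tr A=0$. Put $\Phi=\{x\in\T^n\mid Ax=0\}/\T\mm$.
\begin{itemize}
\item[(1)] A vector $y\in\T^n$ lies in $A\T^n$ if and only if $\lv\tr y=0$.
\item[(2)] Lifting $x$ to $\Q^n$ and applying $A$ gives an isomorphism
$$\Phi\longrightarrow\{y\in\Z^n\mid\lv\tr y=0\}/A\Z^n.$$
\item[(3)] The order of $\Phi$ is the gcd of the minors of $A$ of size $n-1$.
\end{itemize}
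\end{lemma}

\begin{proof}
For $P,Q\in\GL_n(\Z)$, none of the statements is affected if $(A,\mm,\lv\tr)$ is replaced by
$(PAQ,Q^{-1}\mm,\lv\tr P^{-1})$; for the gcd of the minors this follows from the Cauchy--Binet
formula. By the Smith normal form, we may thus take $A=\diag(d_1,\dots,d_{n-1},0)$ with $d_i>0$.
Then $\mm$ and $\lv$ are $\pm(0,\dots,0,1)\tr$. Now $A\T^n=\T^{n-1}\times0$, the map in (2) is the
sum of the isomorphisms $\frac1{d_i}\Z/\Z\to\Z/d_i\Z$, and the only non-zero minor of size $n-1$
is $\prod_i d_i$.
\end{proof}

\begin{lemma}\label{kirchhoff}
Let $X$ be a finite connected graph on $n$ vertices, possibly with loops and multiple edges, and
with edge weights $c_e>0$. Let $L$ be its Laplacian: the rows of $L$ sum to zero, and for $v\ne w$
the total weight of the edges joining $v$ to $w$ is $-L_{vw}$. Let $\lara$ be the pairing for which
the edges are orthogonal and $\langle e,e\rangle=1/c_e$. Then every minor of $L$ of size $n-1$ equals
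$$
  \pm\prod_ec_e\cdot\det\bigl(\lara|_{H_1(X,\Z)}\bigr).
$$
\end{lemma}

\begin{proof}
We have $L=\partial W\partial\tr$, where $\partial$ is the oriented incidence matrix and
$W=\diag(c_e)$. The rows and the columns of $L$ sum to zero, so the minors in question agree up to
sign. One of them is $\det(BWB\tr)$, where $B$ is $\partial$ with one row deleted.

As $X$ is connected, $B$ maps the edge lattice onto $\Z^{n-1}$, with kernel $H_1(X,\Z)$. Choose an
integer matrix $S$ with $BS=I$, and a matrix $Z$ whose columns are a basis of $H_1(X,\Z)$. Then
$U=(S\ \ Z)$ is unimodular, and $BU=(I\ \ 0)$ shows that $B$ consists of the first $n-1$ rows of
$U^{-1}$. For the square matrix $R=(WB\tr\ \ Z)$ we get
$$
  U^{-1}R=\begin{pmatrix}BWB\tr&0\\ \ast&I\end{pmatrix},\qquad
  U\tr W^{-1}R=\begin{pmatrix}I&\ast\\ 0&Z\tr W^{-1}Z\end{pmatrix}.
$$
Since $\det U^{-1}=\det U\tr$, it follows that $\det(BWB\tr)=\det W\cdot\det(Z\tr W^{-1}Z)$.
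Finally, $Z\tr W^{-1}Z$ is the Gram matrix of $\lara$ on $H_1(X,\Z)$.
\end{proof}

\end{document}
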